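\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\renewcommand\P{\mathbb{P}}
\renewcommand\H{\mathrm{H}}
\newcommand\Ga{\Gamma}
\newcommand\e{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title{Pairs of polynomials and cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

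\begin{document}
\maketitle

\begin{abstract}
Gvirtz-Chen and Skorobogatov determined the algebraic Brauer group of the surface
$F(x_0,x_1)=G(x_2,x_3)$, for sufficiently general binary forms $F$ and $G$, by deforming it to
the Fermat surface. We give a short algebraic proof, which treats the surface as a cyclic cover
of $\P^1\times\P^1$ and works over every field of characteristic zero. An example shows that
their hypothesis on Jacobians must be understood as the absence of a common isogeny factor.
\end{abstract}

\section{Introduction}

Fix a field $k$ of characteristic zero, with algebraic closure $\bar k$ and absolute Galois
group $\Ga_k$. Two separable binary forms $F$ and $G$ of degree $d$ over $k$ define a smooth
surface
\[
X\subset\P^3_k:\qquad F(x_0,x_1)=G(x_2,x_3)
\]
and smooth plane curves $C_F\colon y^d=F$ and $C_G\colon z^d=G$. Put $P=\Pic(X_{\bar k})$.
The algebraic Brauer group $\Br_1(X)$, taken modulo the image $\Br_0(X)$ of $\Br(k)$, is the
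kernel of the Hochschild--Serre differential
\[
d_{1,1}\colon\H^1(k,P)\to\H^3(k,\bar k^\times).
\]
The aim of this note is to simplify the computation of $\H^1(k,P)$ and $d_{1,1}$ carried out by
D.~Gvirtz-Chen and A.N.~Skorobogatov in \cite{GS}.

To state their result, suppose that $F$ and $G$ are irreducible and have linearly disjoint
splitting fields, with Galois groups $G_f$ and $G_g$. Let $I$ and $J$ be the sets of zeros of
$F$ and $G$ in $\P^1(\bar k)$, and choose $i_0\in I$, $j_0\in J$. Then $I=G_f/S_f$, where $S_f$
is the stabiliser of $i_0$. Put $A_f=(G_f/N_f)^{\mathrm{ab}}$, where $N_f$ is the normal closure
of $S_f$, and use the same notation for $g$. Both $G_f$ and $I$ map onto $A_f$, so a bilinear
form $\varphi\colon A_f\times A_g\to\Z/d$ can be evaluated on elements of $G_f$ or $I$ in the
first variable, and of $G_g$ or $J$ in the second. Let $\Pi_{f,g}$ be the group of bilinear
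forms such that
\[
\sum_{j\in J}\varphi(i,j)=0\ \text{ for all } i\in I,\qquad
\sum_{i\in I}\varphi(i,j)=0\ \text{ for all } j\in J.
\]
Each $\varphi$ defines a $2$-cocycle of $G_f\times G_g$, and so of $\Ga_k$, with values in
$\Z/d$:
\[
z_\varphi\big((\alpha,\beta),(\alpha',\beta')\big)=\varphi(\alpha,\beta').
\]
For $a\in k^\times$ with Kummer class $[a]\in\H^1(k,\mu_d)$, let $\Delta_a(\varphi)$ be the
image of $[z_\varphi]\cup[a]$ in $\H^3(k,\bar k^\times)$. This is the map $\Delta_a$ of
\cite{GS}. Indeed, $z_\varphi$ vanishes on $G_f$ and on $G_g$, and takes the value
$\varphi(\alpha,\beta)$ on the cycle $[\alpha|\beta]-[\beta|\alpha]$, so it represents the class
attached to $\varphi$ by the K\"unneth formula.

\begin{theo}\label{main}
Let $F$ and $G$ be irreducible binary forms of degree $d$ with linearly disjoint splitting
fields, over any field $k$ of characteristic zero. Take any $u\in k^4$ with $F(u)G(u)\ne0$ and
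put $a=G(u)/F(u)$. Assume one of the following conditions.

{\rm (A)} $\Hom(\Jac(C_F)_{\bar k},\Jac(C_G)_{\bar k})=0$.

{\rm (B)} $[k_Y(\sqrt[d]{a}):k_Y]=d$, where $Y$ is the surface $F/F(u)=G/G(u)$ and $k_Y$ is the
smallest extension of $k(\mu_d)$ whose absolute Galois group acts trivially on
$\Pic(Y_{\bar k})$.

\noindent Then there is an isomorphism $\H^1(k,P)\cong\Pi_{f,g}$ which identifies $d_{1,1}$ with
$\Delta_a$. In particular, $\Br_1(X)/\Br_0(X)\cong\Ker(\Delta_a)$.
\end{theo}

Case (A) is \cite[Thm.~1.1]{GS}, with two assumptions removed: $k$ need not be Hilbertian, and
there is no condition on the order of $[a]$. Case (B) with $u=(0,1,0,1)$ is the main technical
result \cite[Thm.~4.1]{GS}.

\begin{rem}
The wording of \cite[Thm.~1.1]{GS} is that the Jacobians are `not isogenous' over $\bar k$.
The condition used in its proof is (A), see \cite[Rem.~6.2]{GS}. This is how the statement has
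to be read: we show in \S\ref{example} that it fails for a pair of non-isogenous Jacobians with
a common factor.
\end{rem}

As in \cite{GS}, we compare $P$ with the subgroup $\Lambda$ spanned by the $d^2$ lines $F=G=0$,
by showing that $P^H=\Lambda$ and $\H^1(H,P)=0$ for a cyclic group $H$ of automorphisms. In
\cite{GS} these facts are translated into topology and transported to the complex Fermat
surface. There they follow from Pham's description of its cohomology, Shioda's description of
the eigenspaces, and Degtyarev's theorem that $P/\Lambda$ is torsion-free \cite[Thm.~1.4]{Deg},
which is proved using Alexander modules. We use none of this. Both facts come directly from the
observation that $X/H$ is birational to $\P^1\times\P^1$. The first takes a few lines and
implies Degtyarev's theorem. Under (A) it gives $P=\Lambda$, so that the second fact and Hilbert
irreducibility are not needed in this case. Finally, the evaluation of one coboundary replaces
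the homological algebra of \cite[Props.~3.1, 3.5]{GS}.

Several ideas are borrowed. Lemma \ref{lines} and Proposition \ref{H1} are shortened versions of
\cite[Lemma 2.1, Prop.~3.3]{GS}, which we prove in full. The comparison of $X$ with
$C_F\times C_G$ goes back to N.~Sasakura \cite{Sas}. For generic forms of prime degree, the
equality $P=\Lambda$ was proved rationally in \cite{BS} and integrally in \cite{Deg}. The
relation between $\H^1$ of a cyclic action and its fixed curves is due to F.~Bogomolov and
Yu.~Prokhorov \cite{BP} and to E.~Shinder \cite{Shi}. For rational surfaces, A.~Kresch and
Yu.~Tschinkel \cite{KT} obtain it from residues of Brauer classes on the quotient, and our proof
of Proposition \ref{vanish} is an explicit form of their method.

\subsubsection*{Diagonal surfaces}

The same argument recovers the computation of \cite[Thm.~1.5]{GS}. Let $k'$ be the smallest
extension of $k(\mu_{2d})$ whose absolute Galois group acts trivially on the geometric Picard
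group of the Fermat surface of degree $d$. Let $\chi\colon\Ga_k\to(\Z/d)^\times$ be the
cyclotomic character. Over $k(\mu_d)$ we fix an identification of $\mu_d$ with $\Z/d$.

\begin{cor}\label{diag}
Let $X$ be the surface $x_0^d+a_1x_1^d+a_2x_2^d+a_3x_3^d=0$, where $a_1,a_2,a_3\in k^\times$
generate a subgroup $(\Z/d)^3$ of $k'^\times/k'^{\times d}$.

{\rm (i)} $\H^1(k,P)\cong\{n\in2(\Z/d):\chi(\gamma)^2n=n\text{ for all }\gamma\in\Ga_k\}$.

{\rm (ii)} Let $\kappa$ be the image of $[-a_1]\cup[-a_2]\cup[-a_3]$ in
$\H^3(k(\mu_d),\bar k^\times)$. The restriction of $d_{1,1}(n)$ to $k(\mu_d)$ is $\pm n\kappa$.
Hence $\Br_1(X)=\Br_0(X)$ if $\kappa$ has order $d$.

{\rm (iii)} $\Br(k)$ injects into $\Br(X)$.
\end{cor}

We do not revisit the results of \cite{GS} on transcendental classes and on fields of
definition.

\subsubsection*{Outline of paper}

The geometry is done in \S\ref{geom} and the group cohomology in \S\ref{diff}. They are put
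together in \S\ref{proofs}. The counterexample in \S\ref{example} plays no part in the proofs.

\section{Reduction to the lines}\label{geom}

In this section $F$ and $G$ are only assumed to be separable. Since $X$ is a smooth surface in
$\P^3_k$, the abelian group $P$ is free of finite rank \cite[Thm.~XI.1.8]{SGA}. We write
$h\in P$ for the class of a plane section.

For $i\in I$ let $\ell_i(x_0,x_1)$ be the linear form that vanishes at $i$ and equals $1$ at
$u$. Define $m_j(x_2,x_3)$ for $j\in J$ in the same way. These forms are permuted by $\Ga_k$,
and the equation of $X$ reads
\[
\prod_{i\in I}\ell_i=a\prod_{j\in J}m_j.
\]
Let $L_{ij}$ be the line $\ell_i=m_j=0$, and let $\Lambda\subset P$ be spanned by the classes of
these lines. The forms $\ell_i$ and $m_j$ cut out the divisors $\sum_jL_{ij}$ and
$\sum_iL_{ij}$, so
\begin{equation}\label{planes}
\sum_j[L_{ij}]=h=\sum_i[L_{ij}].
\end{equation}
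Let $R$ be the group of pairs of functions $r\colon I\to\Z$, $s\colon J\to\Z$ with
$\sum r(i)+\sum s(j)=0$. We obtain a commutative diagram of $\Ga_k$-modules
\begin{equation}\label{diagram}
\begin{split}
\xymatrix{
0\ar[r]&\bar k^\times\ar[r]&\bar k(X)^\times\ar[r]&\Div(X_{\bar k})\ar[r]&P\ar[r]&0\\
0\ar[r]&\Z\ar[r]^{\iota}\ar[u]^{1\mapsto a}&R\ar[r]^{p}\ar[u]&\Z^{I\times J}\ar[r]\ar[u]&
\Lambda\ar[r]\ar[u]&0
}
\end{split}
\end{equation}
where $\iota(1)=(1,-1)$ and $p(r,s)(i,j)=r(i)+s(j)$. The two middle vertical maps send $(r,s)$
to $\prod\ell_i^{r(i)}\prod m_j^{s(j)}$ and $n$ to $\sum n(i,j)L_{ij}$.

\begin{lem}\label{lines}
The bottom row of $(\ref{diagram})$ is exact. The class $h$ and the classes $[L_{ij}]$ with
$i\ne i_0$, $j\ne j_0$ form a basis of $\Lambda$.
\end{lem}

\begin{proof}
Two distinct lines meet exactly when they share an index, so (\ref{planes}) gives
$L_{ij}^2=2-d$. For $D=\sum n(i,j)L_{ij}$ we therefore have
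\[
D\cdot L_{ij}=\sum_{j'}n(i,j')+\sum_{i'}n(i',j)-d\,n(i,j).
\]
Putting $B_{ij}=L_{ij}-L_{ij_0}-L_{i_0j}+L_{i_0j_0}$, we get
\begin{equation}\label{box}
D\cdot B_{ij}=-d\,\big(n(i,j)-n(i,j_0)-n(i_0,j)+n(i_0,j_0)\big).
\end{equation}
If $[D]\in\Z h$, the left hand side is zero. Then $n(i,j)=r(i)+s(j)$ with $r(i)=n(i,j_0)$ and
$s(j)=n(i_0,j)-n(i_0,j_0)$, and so $[D]=(\sum r(i)+\sum s(j))h$. This proves exactness at
$\Z^{I\times J}$ and the linear independence of the proposed basis. That it spans $\Lambda$
follows from (\ref{planes}), and exactness at the other terms is obvious.
\end{proof}

Let $H=\mu_d(\bar k)$ act on $X_{\bar k}$ by scaling $(x_2,x_3)$, and let $\sigma$ be a
generator of $H$. Let $U\subset X_{\bar k}$ be the complement of the $d^2$ lines, so that
$\Pic(U)=P/\Lambda$. The pair of ratios $(x_0:x_1)$, $(x_2:x_3)$ defines a morphism
\[
q\colon U\longrightarrow W=(\P^1_{\bar k}\setminus I)\times(\P^1_{\bar k}\setminus J).
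\]
Above $([v],[w])$ lie the points $(v:tw)$ with $t^d=F(v)/G(w)$. Thus $q$ is an \'etale Galois
cover with group $H$.

\begin{prop}\label{inv}
We have $P^H=\Lambda$. In particular, $P/\Lambda$ is torsion-free.
\end{prop}

\begin{proof}
Each line is stable under $H$, so $\Lambda\subset P^H$. Conversely, take $c\in P^H$. After
adding a multiple of $h$ we can assume that the linear system $|c|$ is not empty. The projective
transformation $\sigma$ of $|c|$ has a fixed point, that is, $|c|$ contains an $H$-invariant
divisor $D$. Since $q$ is \'etale and Galois, $D|_U$ is the pullback of an effective divisor on
$W$. It is therefore cut out on $U$ by a bihomogeneous form $\Phi(x_0,x_1;x_2,x_3)$. The divisor
of $\Phi$ on $X_{\bar k}$ has class in $\Z h$ and differs from $D$ by a combination of the
lines. Hence $c\in\Lambda$. Finally, $\sigma-1$ embeds $P/P^H$ into the torsion-free group $P$.
\end{proof}

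The next proposition settles the geometry in case (A).

\begin{prop}\label{hom}
The $\Ga_k$-module $P/\Lambda$ embeds into $M=\Hom(\Jac(C_F)_{\bar k},\Jac(C_G)_{\bar k})$.
\end{prop}

\begin{proof}
By the theory of correspondences, $M$ is canonically the quotient of
$\Pic((C_F\times C_G)_{\bar k})$ by the classes of the fibres of the two projections
\cite[Cor.~6.3]{Mil}. Removing finitely many fibres does not change this quotient, so we may
replace $(C_F\times C_G)_{\bar k}$ by its affine part $T=\{F(v)=1\}\times\{G(w)=1\}$. The
morphism $\pi\colon T\to U$, $(v,w)\mapsto(v:w)$, is finite \'etale of degree $d$ and is defined
over $k$. Hence $\pi^*$ induces a map of $\Ga_k$-modules $\Pic(U)\to M$.

If $c$ is in its kernel, then $\pi^*c$ is a combination of fibres. But $\pi$ maps each fibre
isomorphically onto a plane section of $U$, whose class in $\Pic(U)$ is zero. Thus
$dc=\pi_*\pi^*c=0$, and $c=0$ by Proposition \ref{inv}.
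\end{proof}

The rest of this section is not needed in case (A). We use two standard facts. For a cyclic
extension $E/K$, the cyclic algebra $(E/K,\eta)$ splits if and only if $\eta$ is a norm from $E$
\cite[\S4.7]{GSz}. A Brauer class of the function field of $\P^1_{\bar k}\times\P^1_{\bar k}$ is
zero if its residues along all irreducible curves are zero \cite[\S3, Thm.~1]{AM}.

\begin{prop}\label{vanish}
We have $\H^1(H,P)=0$.
\end{prop}

\begin{proof}
Put $N=1+\sigma+\dots+\sigma^{d-1}$, $E=\bar k(X)$ and $K=E^H=\bar k(W)$. Given $c\in P$ with
$Nc=0$, we must show that $c\in(\sigma-1)P$. Let $\Sigma$ be the set of $2d$ points of
$X_{\bar k}$ where $x_0=x_1=0$ or $x_2=x_3=0$. They are fixed by $H$. Represent $c$ by a divisor
$D$ whose support avoids $\Sigma$, and write $ND=\dv(\eta)$. Then $\eta$ is a unit at each point
of $\Sigma$. Evaluating the constant $\sigma(\eta)/\eta$ at such a point shows that $\eta\in K$.

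We claim that $(E/K,\eta)$ has zero residue along every irreducible curve
$Z\subset\P^1_{\bar k}\times\P^1_{\bar k}$.

Suppose that $Z$ meets $W$. Then $E/K$ is unramified at $Z$, of residue degree $e$ say, and the
residue is $\mathrm{ord}_Z(\eta)$ times a character of order $e$. The divisor of $\eta$ on $W$
is $q_*(D|_U)$, so $e$ divides $\mathrm{ord}_Z(\eta)$ and the residue is zero.

Otherwise, by symmetry and a linear change of variables, we can assume that
$Z=\{(1:0)\}\times\P^1$ with $F(1,0)=0$. Extend $\mathrm{ord}_Z$ to a valuation of $E$. It is
positive on $x_1/x_0$, and zero on $x_3/x_2$ and on $G(1,x_3/x_2)$. By the equation
\[
(x_2/x_0)^d=F(1,x_1/x_0)/G(1,x_3/x_2)
\]
it is also positive on $x_2/x_0$ and $x_3/x_0$, so it is centred at $(1:0:0:0)\in\Sigma$. Hence
$\eta$ restricts to a non-zero constant on $Z$. By Hensel's lemma $\eta$ is a $d$-th power in
the completion of $K$ at $Z$, and the claim follows.

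We conclude that $\eta$ is the norm of some $\omega\in E^\times$. Then $N(D-\dv(\omega))=0$.
As $\Div(X_{\bar k})$ is a permutation $H$-module, its $\H^1$ vanishes, and so
$D-\dv(\omega)\in(\sigma-1)\Div(X_{\bar k})$.
\end{proof}

If a profinite group $\Ga$ acts continuously on a lattice $V$, then $\H^1(\Ga,V\otimes\Q)=0$,
whence
\begin{equation}\label{coker}
\H^1(\Ga,V)=\Coker\big[(V\otimes\Q)^\Ga\to(V\otimes\Q/\Z)^\Ga\big].
\end{equation}

\begin{cor}\label{reduce}
If some element of $\Ga_k$ acts on $P$ as $\sigma$, then $\H^1(k,\Lambda)\to\H^1(k,P)$ is an
isomorphism.
\end{cor}

\begin{proof}
Propositions \ref{inv} and \ref{vanish}, with (\ref{coker}) for $\Ga=H$, give
$(P\otimes\Q)^H=\Lambda\otimes\Q$ and $(P\otimes\Q/\Z)^H=\Lambda\otimes\Q/\Z$. By assumption,
$\Ga_k$-invariant elements are $H$-invariant. So for $\Ga=\Ga_k$ the right hand side of
(\ref{coker}) is the same for $V=P$ and for $V=\Lambda$.
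\end{proof}

\section{The group $\H^1(k,\Lambda)$ and the differential}\label{diff}

Now let $F$ and $G$ be irreducible with linearly disjoint splitting fields. Then $\Ga_k$ acts on
$I\times J$ through its quotient $G_f\times G_g$. For a function $\psi$ on $I\times J$ we put
$e_\psi=\sum\psi(i,j)[L_{ij}]$. We write $\delta\colon\H^n(k,V/d)\to\H^{n+1}(k,V)$ for the
Bockstein map of a lattice $V$.

\begin{prop}\label{H1}
For $\varphi\in\Pi_{f,g}$ the element $e_\varphi\in\Lambda/d$ is $\Ga_k$-invariant, and
$\varphi\mapsto\delta(e_\varphi)$ is an isomorphism $\Pi_{f,g}\to\H^1(k,\Lambda)$.
\end{prop}

\begin{proof}
The lines are permuted transitively, so averaging gives $(\Lambda\otimes\Q)^{\Ga_k}=\Q h$. By
(\ref{coker}) and Lemma \ref{lines}, $\H^1(k,\Lambda)$ is the group of functions
$\psi\colon I\times J\to\Q/\Z$, zero whenever $i=i_0$ or $j=j_0$, such that
$e_\psi\in\Lambda\otimes\Q/\Z$ is invariant. For $\alpha\in G_f$, relation (\ref{planes}) gives
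\[
\alpha^{-1}e_\psi=\sum_{i,j}\big(\psi(\alpha i,j)-\psi(\alpha i_0,j)\big)[L_{ij}]
+\sum_j\psi(\alpha i_0,j)\,h.
\]
This is an expansion in the basis of Lemma \ref{lines}. Thus $e_\psi$ is $G_f$-invariant if and
only if
\[
\psi(\alpha i,j)=\psi(\alpha i_0,j)+\psi(i,j)\quad\text{and}\quad\sum_{j'}\psi(i,j')=0
\qquad\text{for all }\alpha,i,j.
\]
The first condition says that $\psi(\cdot,j)$ comes from a homomorphism on $G_f$ which is
trivial on $S_f$, that is, from a homomorphism on $A_f$. Since $|A_f|$ divides $d$, its values
lie in $\frac1d\Z/\Z=\Z/d$. The conditions for $G_g$ are symmetric, and together they say that
$\psi\in\Pi_{f,g}$.
\end{proof}

\begin{prop}\label{d11}
The composition $\Pi_{f,g}\to\H^1(k,\Lambda)\to\H^1(k,P)\xrightarrow{d_{1,1}}
\H^3(k,\bar k^\times)$ is $\pm\Delta_a$.
\end{prop}

\begin{proof}
Up to sign, $d_{1,1}$ is the double connecting map of the top row of (\ref{diagram})
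\cite[Prop.~5.4.5]{CTS21}. The bottom row consists of lattices, so it stays exact modulo $d$.
Write $\partial$ for the double connecting map of the bottom row and of its reduction. The
Bockstein map anticommutes with each single connecting map, so it commutes with $\partial$.
Hence our composition sends $\varphi$ to $\pm a_*\delta(\partial e_\varphi)$, where $a_*$ is
induced by the left vertical map of (\ref{diagram}) and the sign does not depend on $\varphi$.

To compute $\partial e_\varphi$, lift $e_\varphi$ to $\varphi\in(\Z/d)^{I\times J}$. For
$\gamma=(\alpha,\beta)$, bilinearity gives
\[
\gamma\varphi-\varphi=p(r_\gamma,s_\gamma),\quad\text{where}\quad
r_\gamma(i)=-\varphi(i,\beta),\quad s_\gamma(j)=-\varphi(\alpha,\beta^{-1}j).
\]
Both functions have sum zero, so $(r_\gamma,s_\gamma)\in R/d$. The coboundary of this
$1$-cochain is $\iota(z)$ for a cocycle $z$ representing $\partial e_\varphi$. We read off $z$
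by evaluating the first component at $i_0$:
\[
z(\gamma,\gamma')=r_{\gamma'}(\alpha^{-1}i_0)-r_{\gamma\gamma'}(i_0)+r_\gamma(i_0)
=\varphi(\alpha,\beta').
\]
Thus $z=z_\varphi$.

Lift $z$ to an integral cochain $\tilde z$. Its coboundary is $d\cdot w$, where $w$ represents
$\delta[z]$. If $\theta^d=a$, the coboundary of the $\bar k^\times$-valued cochain
$\theta^{\tilde z}$ of $\Ga_k$ is
\[
(\gamma,\gamma',\gamma'')\longmapsto
(\gamma\theta/\theta)^{z(\gamma',\gamma'')}\,a^{w(\gamma,\gamma',\gamma'')}.
\]
The first factor represents $[a]\cup[z]=[z]\cup[a]$, so $a_*\delta[z]=-\Delta_a(\varphi)$.
\end{proof}

\section{Proofs of the theorem and its corollary}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{H1} and \ref{d11} it suffices to show that $\H^1(k,\Lambda)\to\H^1(k,P)$ is
bijective, since the sign can be absorbed into the isomorphism. In case (A) we have $P=\Lambda$
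by Proposition \ref{hom}.

In case (B), scaling $(x_2,x_3)$ by $\theta=\sqrt[d]{a}$ is an isomorphism
$\tau\colon X_{\bar k}\to Y_{\bar k}$. By Kummer theory there is a $\gamma\in\Gal(\bar k/k_Y)$
with $\gamma\theta=\sigma^{-1}\theta$, so that $\gamma\tau=\tau\sigma^{-1}\gamma$ on
$\bar k$-points. Since $\gamma$ acts trivially on $\Pic(Y_{\bar k})$, it acts on $P$ as
$\sigma$. Now apply Corollary \ref{reduce}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diag}]
Take $F=x_0^d+a_1x_1^d$, $G=-a_2x_2^d-a_3x_3^d$ and $u=(1,0,1,0)$, so that $a=-a_2$. Comparing
$X$ with the Fermat surface as in case (B), we see that $\Gal(\bar k/k')$ acts on $P$ through
the full group $\mu_d^3$ of diagonal automorphisms. This group contains $\sigma$, hence
$\H^1(k,P)=\H^1(k,\Lambda)$ and $P^{\Ga_k}=\Lambda^{\Ga_k}$.

The sets $I$ and $J$ consist of the $d$-th roots of $-a_1$ and of $-a_3/a_2$. Identify both with
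$\Z/d$, taking $i_0=j_0=0$. The image of $\Ga_k$ in the permutations of $(\Z/d)^2$ is generated
by all translations and by the homotheties with ratio in $\chi(\Ga_k)$. By transitivity
$P^{\Ga_k}=\Z h$. So $\Pic(X)\to P^{\Ga_k}$ is onto, which is equivalent to (iii).

Transitivity also lets us describe $\H^1(k,\Lambda)$ by invariant elements $e_\psi$, as in the
proof of Proposition \ref{H1}. By that proof, invariance under translations means that
$\psi(i,j)=nij$ with $n\sum_{j\in\Z/d}j=0$, that is, with $n\in2(\Z/d)$. The homothety with
ratio $c$ replaces $n$ by $c^{-2}n$. This gives (i). Over $k(\mu_d)$ we have
$[z_\psi]=n[-a_1]\cup[-a_3/a_2]$, so (ii) follows from Proposition \ref{d11} and the relation
$[a_2]\cup[-a_2]=0$.
\end{proof}

\section{Jacobians with a common factor}\label{example}

Let $k=\Q(\sqrt{-1})(s,t)$, where $s$ and $t$ are independent variables. This field is
Hilbertian. Put $b=s^2-1$, $c=t^2-1$ and
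\begin{align*}
F&=b(x_0^4+2sx_0^2x_1^2+x_1^4)=b(x_0^2+sx_1^2)^2-b^2x_1^4,\\
G&=c(x_2^4+2tx_2^2x_3^2+x_3^4)=c(x_2^2+tx_3^2)^2-c^2x_3^4.
\end{align*}

\begin{prop}
The forms $F$ and $G$ are irreducible with linearly disjoint splitting fields, and $\Jac(C_F)$
is not isogenous to $\Jac(C_G)$ over $\bar k$. However, $|\H^1(k,P)|<|\Pi_{f,g}|$.
\end{prop}

\begin{proof}
The roots of $F(x,1)$ are $\pm\xi^{\pm1}$, where $s=-(\xi^2+\xi^{-2})/2$, and similarly for $G$.
So the two splitting fields have degree $4$, and their compositum has degree $16$.

The curve $C_F\colon y^4=F(x,1)$ has genus $3$ and admits three $k$-morphisms to curves of genus
$1$. The first goes to $E_0\colon v^2=w^3+w$ and is given by $w=y^2/b$, $v=y(x^2+s)/b$. The
second is its composition with the involution exchanging $x_0$ and $x_1$. The third goes to the
curve $v^2=F(x,1)$, whose Jacobian we call $E_s$, and is given by $v=y^2$. Regular differentials
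pull back to non-zero multiples of $x\,\mathrm{d}x/y^3$, $\mathrm{d}x/y^3$ and
$\mathrm{d}x/y^2$, respectively. These are linearly independent, so $\Jac(C_F)$ is $k$-isogenous
to $E_0^2\times E_s$. Likewise $\Jac(C_G)$ is $k$-isogenous to $E_0^2\times E_t$.

The roots of $F$ and of $G$ have cross-ratios $(s+1)/(s-1)$ and $(t+1)/(t-1)$, so $j(E_s)$ and
$j(E_t)$ are algebraically independent over $\Q$. Hence $E_0$, $E_s$, $E_t$ are pairwise
non-isogenous over $\bar k$, and the two Jacobians are not isogenous. All endomorphisms of $E_0$
are defined over $k$, so Proposition \ref{hom} shows that $\Ga_k$ acts trivially on the lattice
$P/\Lambda$. We obtain an exact sequence
\[
P^{\Ga_k}\to P/\Lambda\to\H^1(k,\Lambda)\to\H^1(k,P)\to0.
\]
In view of Proposition \ref{H1}, it remains to find a class outside $P^{\Ga_k}+\Lambda$. By
(\ref{box}), classes in $\Lambda$ meet each $B_{ij}$ in a multiple of $4$. Classes in
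$P^{\Ga_k}$ are orthogonal to $B_{ij}$, because the lines are conjugate.

The plane $\sqrt b\,x_1=\sqrt c\,x_3$ cuts $X_{\bar k}$ in the two conics
\[
Q_\pm:\qquad\sqrt b\,(x_0^2+sx_1^2)=\pm\sqrt c\,(x_2^2+tx_3^2).
\]
The line $L_{ij}$ is given by $x_0=\xi_ix_1$, $x_2=\rho_jx_3$, where $\xi_i^2+s=\e_i\sqrt b$ and
$\rho_j^2+t=\e'_j\sqrt c$ with $\e_i,\e'_j=\pm1$. It meets the plane at the point with
$x_1=1/\sqrt b$, $x_3=1/\sqrt c$, which lies only on the conic with sign $\e_i\e'_j$. Thus
$Q_+\cdot L_{ij}=(1+\e_i\e'_j)/2$. Choosing $i$ and $j$ with $\e_i=-\e_{i_0}$ and
$\e'_j=-\e'_{j_0}$, we get $Q_+\cdot B_{ij}=\pm2$. Therefore $[Q_+]\notin P^{\Ga_k}+\Lambda$.
\end{proof}

\end{document}
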